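\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathcal E}
\newcommand{\Zq}{\Z[q,q^{-1}]}
\newcommand{\m}{{\mathbf m}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sn}{\mathsf n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Super duality for BKL polynomials]
{A short proof of super duality for Brundan-Kazhdan-Lusztig polynomials}
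\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheng and Wang that matches the bar involutions and the (dual) canonical bases of the Fock spaces for $\gl(m+\infty)$ and $\gl(m|\infty)$, and so identifies Brundan-Kazhdan-Lusztig polynomials with parabolic Kazhdan-Lusztig polynomials. The difference of two triangular bar involutions, rescaled and specialized at $q=1$, commutes with a Weyl group element that reverses the triangularity. It therefore vanishes. This one observation replaces the quasi-$R$-matrix, the isomorphism of Bruhat orderings and the truncation maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The earlier work}

Brundan \cite{Br1} proposed that the characters in category $\mathcal O$ for $\gl(m|n)$ are governed by canonical bases in Fock spaces built from the natural module $\V$ of $U_q\mathfrak{sl}_\infty$ and its dual $\W$. The coefficients of these bases are the Brundan-Kazhdan-Lusztig (BKL) polynomials. Extending their work with Zhang \cite{CWZ}, Cheng and Wang \cite[Theorem~4.7]{CW} proved that the spaces
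\[
\E^{\m+n}=\bigotimes_{i=1}^s\Lambda^{m_i}\V\otimes\Lambda^n\V,
\qquad
\E^{\m|n}=\bigotimes_{i=1}^s\Lambda^{m_i}\V\otimes\Lambda^n\W
\]
have the same bar involution and the same (dual) canonical bases when $n=\infty$. They deduced that the BKL polynomials of $\E^{\m|n}$ are parabolic Kazhdan-Lusztig (KL) polynomials, and obtained a positivity theorem \cite[Theorem~4.8]{CW}.

Their proof shows that the two Bruhat orderings are isomorphic, and then invokes a characterization of each bar involution by its values on minimal monomials. To reach finite $n$ they use the quasi-$R$-matrix to show that truncation maps commute with the bar involutions. Cheng, Lam and Wang \cite[Theorem~4.8]{CLW} treat more general Fock spaces, again with the quasi-$R$-matrix and a comparison of Bruhat orderings.

The work closest to ours is that of Brundan, Losev and Webster \cite{BLW}. They index monomials by $01$-matrices and restrict to a finite interval of $\Z$, where exterior powers of $\W$ become exterior powers of $\V$. They obtain the identification of polynomials and the positivity as part of a theory of tensor product categorifications. We take both the $01$-matrices and the finite intervals from them.

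\subsection{The main results}

We reprove \cite[Theorem~4.7]{CW} in full, together with its form for finite $n$, as Theorem~\ref{th:main}. The key step is Lemma~\ref{lem:rigid}: over a finite interval, at most one unitriangular anti-linear map commutes with the Chevalley generators. Its proof takes one paragraph and uses only the action of the special linear group on ordinary exterior powers.

The lemma applies to the diagonal blocks of any bar involution, however that involution was constructed. Thus we need no quasi-$R$-matrix, no generating set for a Fock space, no compatibility theorem for varying rank or interval, and no categorification. About the Bruhat orderings we need only the effect of a single generating move. Finite and infinite $n$ are handled at once.

Uniqueness statements of this kind go back to Lusztig \cite[Theorem~4.1.2]{Lu}. Our contribution is the argument at $q=1$ and its use for super duality, which we have not found in the literature. The representation-theoretic conjectures of \cite{CW}, proved in \cite{CL}, are not discussed here.

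\subsection{The organization}

\begin{itemize}
\item Section~\ref{sec:basics} recalls the definitions and rewrites them in terms of $01$-matrices.
\item Section~\ref{sec:main} proves the main theorem. It does not use the later sections.
\item Section~\ref{sec:KL} names the parabolic KL polynomials that occur. It also constructs the involutions and bases, so that even their existence need not be quoted from \cite{CW}.
\item Section~\ref{sec:conseq} recovers the positivity theorem and the truncation identities of \cite{CW}.
\end{itemize}

Throughout, $\N$ contains $0$, and a bar over a matrix means the substitution $q\mapsto q^{-1}$ in each entry.

\section{Basics of Fock spaces and arrays}\label{sec:basics}

\subsection{The Fock spaces}

Our conventions are those of \cite{CW}. The $\mathbb Q(q)$-algebra $\mathcal U=U_q\mathfrak{sl}_\infty$ has generators $E_a,F_a,K_{a,a+1}^{\pm1}$ for $a\in\Z$, and
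\[
\Delta(E_a)=1\otimes E_a+E_a\otimes K_{a,a+1}^{-1},\qquad
\Delta(F_a)=F_a\otimes1+K_{a,a+1}\otimes F_a,
\]
with $K_{a,a+1}$ group-like. It acts on $\V$ and $\W$ by
\begin{align*}
E_av_b&=\delta_{a+1,b}v_a,& F_av_b&=\delta_{a,b}v_{a+1},&
K_{a,a+1}v_b&=q^{\delta_{a,b}-\delta_{a+1,b}}v_b,\\
E_aw_b&=\delta_{a,b}w_{a+1},& F_aw_b&=\delta_{a+1,b}w_a,&
K_{a,a+1}w_b&=q^{\delta_{a+1,b}-\delta_{a,b}}w_b.
\end{align*}
The finite and semi-infinite $q$-wedges \cite{KMS} obey $v_a\wedge v_a=0$ and $v_b\wedge v_a=-q\,v_a\wedge v_b$ for $a<b$. The same rules hold for the $w_a$ with the order of $\Z$ reversed.

Fix positive integers $\m=(m_1,\dots,m_s)$ with sum $m$, and let $n\in\N\cup\{\infty\}$. Cut $I(m|n)=\{-m,\dots,-1\}\cup\{1,\dots,n\}$ into $s+1$ consecutive blocks of sizes $m_1,\dots,m_s,n$. We use two sets of functions $f:I(m|n)\to\Z$.
\begin{itemize}
\item $f\in\Z_+^{\m+n}$ if $f$ is strictly decreasing on each block. For $n=\infty$ we also require $f(j)=1-j$ for $j\gg0$.
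\item $f\in\Z_+^{\m|n}$ if $f$ is strictly decreasing on the first $s$ blocks and strictly increasing on the last. For $n=\infty$ we also require $f(j)=j$ for $j\gg0$.
\end{itemize}
Taking the values of $f$, in order, as the subscripts of the wedges gives the monomial bases $\{\mathcal K_f\}$ of $\E^{\m+n}$ and $\{K_f\}$ of $\E^{\m|n}$. We call these the \emph{classical} and the \emph{super} case. A \emph{Fock space} is a space of either kind.

Let $d\in\N$. We say that $f\in\Z_+^{\m|n}$ has \emph{depth} $\le d$ if $f(j)\ge-d$ for all $j>0$, and that $f\in\Z_+^{\m+\infty}$ has depth $\le d$ if $f(j)=1-j$ for all $j>d+1$. The completions $\widehat\E^{\m|n}$ and $\widehat\E^{\m+\infty}$ consist of the formal sums having, for each $d$, finitely many terms of depth $\le d$. As $d$ varies, the sums with no such terms give a basis of neighborhoods of $0$. The space $\E^{\m+n}$ with $n$ finite is not completed.

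\subsection{The bar involutions and the bases}

The Bruhat orderings are induced from orderings on all functions $I(m|n)\to\Z$, generated by the following downward moves. In the classical case one interchanges two values $f(i)>f(j)$ with $i<j$. In the super case one does one of the following:
\begin{itemize}
\item[(a)] interchange two values $f(i)>f(j)$ with $i<j<0$;
\item[(b)] interchange two values $f(i)<f(j)$ with $0<i<j$;
\item[(c)] subtract $1$ from two equal values $f(i)=f(j)$ with $i<0<j$.
\end{itemize}

The bar involution, the canonical basis $\{U_f\}$ and the dual canonical basis $\{L_f\}$ of $\widehat\E^{\m|n}$ have, by definition, the following properties. We use no others.
\begin{itemize}
\item[(B1)] The bar map is continuous and anti-linear, and it commutes with all $E_a$ and $F_a$.
\item[(B2)] $\overline{K_f}-K_f$ is a possibly infinite $\Zq$-combination of the $K_g$ with $g\prec f$.
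\item[(B3)] The elements
\[
U_f=K_f+\sum_{g\prec f}u_{g,f}K_g,\qquad
L_f=K_f+\sum_{g\prec f}\ell_{g,f}K_g
\]
are bar-invariant, with $u_{g,f}\in q\Z[q]$ and $\ell_{g,f}\in q^{-1}\Z[q^{-1}]$.
\end{itemize}
For $g\not\prec f$ put $u_{g,f}=\ell_{g,f}=\delta_{g,f}$. The classical objects satisfy the same conditions and are written $\mathcal U_f,\mathcal L_f,\mathfrak u_{g,f},\mathfrak l_{g,f}$. In statements about an arbitrary Fock space we use the super notation.

\subsection{The arrays}

To a function $f$ we attach an \emph{array} $A_f$, with rows $1,\dots,s+1$ and columns indexed by $\Z$. Its $(i,a)$ entry is the number of times $f$ takes the value $a$ on the $i$th block, with one exception: \emph{in the super case each entry $x$ of the last row is replaced by $1-x$}.

The monomials of a Fock space are then indexed by $01$-arrays, and we write $K_A,U_A,L_A$ accordingly. Given one of these arrays, the others are exactly the $01$-arrays obtained from it by permuting finitely many entries within each row. In both completions, depth $\le d$ means that the last row has no $0$ to the left of column $-d$.

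Let $x$ be a row, viewed as a wedge of $v$'s or of $w$'s. In either case $K_{a,a+1}$ acts on it by $q^{x_a-x_{a+1}}$. The operator $E_a$ changes $(x_a,x_{a+1})=(0,1)$ into $(1,0)$ and kills all other rows, and $F_a$ does the reverse. Hence, in every Fock space,
\begin{equation}\label{eq:action}
\begin{aligned}
E_aK_A&=\sum_{i:\,A_{i,a}<A_{i,a+1}}q^{\sum_{j>i}(A_{j,a+1}-A_{j,a})}K_{A^i},\\
F_aK_A&=\sum_{i:\,A_{i,a}>A_{i,a+1}}q^{\sum_{j<i}(A_{j,a}-A_{j,a+1})}K_{A^i},
\end{aligned}
\end{equation}
where $A^i$ is $A$ with the entries $(i,a)$ and $(i,a+1)$ interchanged.

A \emph{rectangle} is an array that equals
$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$
on two rows $i<j$ and two columns $a<b$, and vanishes elsewhere. Write $B\lhd A$ if $B-A$ is a nonempty finite sum of rectangles. This is a form of the ordering of Brualdi and Hwang \cite{BH}.

\begin{lemma}\label{lem:rect}
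\begin{enumerate}
\item If $f,g$ index monomials of a Fock space and $g\prec f$, then $A_g\lhd A_f$.
\item If a sum of rectangles vanishes outside an interval of columns, then so does each summand. In particular a nonempty sum is nonzero, and $\lhd$ is a strict partial order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An interchange within a block does not alter the array. A downward interchange between two blocks adds a rectangle. So does move (c), since the last row has been complemented. Finally, $A_g\ne A_f$.

(2) Take the leftmost column met by a summand, and the top position met in that column. Every summand has $0$ or $1$ there, so the sum is positive there. Likewise, the sum is negative at the top position met in the rightmost column.
\end{proof}

\section{A rigidity lemma and super duality}\label{sec:main}

\subsection{The rigidity lemma}

Let $J\subset\Z$ be a finite interval and let $\bk=(k_1,\dots,k_t)$. Denote by $\Xi=\Xi(J,\bk)$ the finite set of $01$-arrays with columns indexed by $J$ and with row sums $k_1,\dots,k_t$. For $a,a+1\in J$, formula \eqref{eq:action} defines $\Xi\times\Xi$ matrices $E_a$ and $F_a$.

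Call a matrix $\sR$ indexed by arrays \emph{unitriangular} if $\sR_{AA}=1$, and $\sR_{BA}=0$ unless $B\unlhd A$. A \emph{bar matrix} for $\Xi$ is a unitriangular $\Xi\times\Xi$ matrix $\sR$ over $\Zq$ such that
\begin{equation}\label{eq:bar}
X\sR=\sR\overline X\qquad\text{for } X=E_a,F_a\text{ with } a,a+1\in J.
\end{equation}
This says that the anti-linear map $K_A\mapsto\sum_B\sR_{BA}K_B$ commutes with $X$.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item There is at most one bar matrix for $\Xi$.
\item Given a finite unitriangular matrix $\sR$, there is at most one matrix $\sU$ such that $\sU=\sR\overline\sU$ and $\sU-1$ has entries in $q\Z[q]$. Likewise, there is at most one matrix $\sL$ such that $\sL=\sR\overline\sL$ and $\sL-1$ has entries in $q^{-1}\Z[q^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that two bar matrices differ. Divide their difference by the largest power of $q-1$ that divides all its entries. The result still satisfies the linear equations \eqref{eq:bar}. Now set $q=1$. We obtain a nonzero integer matrix $D$ such that
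\[
D_{BA}\ne0\ \Longrightarrow\ B\lhd A.
\]
At $q=1$, both $X$ and $\overline X$ become the matrix of a Chevalley generator of $\mathfrak{sl}(\C^J)$ on $\Lambda^{k_1}\C^J\otimes\dots\otimes\Lambda^{k_t}\C^J$. So $D$ commutes with $\mathfrak{sl}(\C^J)$, and hence with $SL(\C^J)$. This group contains a signed permutation matrix reversing $J$. It sends $K_A$ to $\pm K_{wA}$, where $w$ reverses the order of the columns. Choose $A,B$ with $D_{BA}\ne0$. Then $D_{wB,wA}\ne0$ as well, so $B\lhd A$ and $wB\lhd wA$. But $w$ turns a rectangle into the negative of a rectangle, so $wB\lhd wA$ means $A\lhd B$. This is a contradiction.

(2) This is the usual argument \cite{KL}. Let $z$ be a nonzero column of the difference of two solutions, and let $B$ be maximal with $z_B\ne0$. From $z=\sR\overline z$ we get $z_B=\overline{z_B}$. No nonzero element of $q\Z[q]$ or of $q^{-1}\Z[q^{-1}]$ has this property.
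\end{proof}

\subsection{The windows}

Let $A$ be an array of a Fock space. Its \emph{$J$-window} is the set of arrays of that space which agree with $A$ outside the columns $J$. Restriction to $J$ identifies the window with $\Xi(J,\bk)$, where $\bk$ lists the row sums of $A|_J$.

\begin{proposition}\label{prop:local}
Let $A,B$ be arrays of a Fock space that agree outside a finite interval $J$. The coefficients of $K_B$ in $\overline{K_A}$, $U_A$ and $L_A$ are the $(B|_J,A|_J)$ entries of the matrices $\sR$, $\sU$ and $\sL$ determined by $\Xi(J,\bk)$ as in Lemma~\ref{lem:rigid}. In particular, they depend only on $A|_J$ and $B|_J$, and not on the Fock space.
\end{proposition}

\begin{proof}
Let $\Omega$ be the $J$-window of $A$. Let $\sR,\sU,\sL$ be the $\Omega\times\Omega$ blocks of the matrices of the bar map and of the two bases. They are unitriangular by (B2), (B3) and Lemma~\ref{lem:rect}.

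For $a,a+1\in J$, the operators $E_a,F_a$ change no column outside $J$. So they are block diagonal for the partition into $J$-windows, and (B1) shows that $\sR$ is a bar matrix.

By Lemma~\ref{lem:rect}(2), an array lying between two elements of $\Omega$ for $\unlhd$ belongs to $\Omega$. Hence the $\Omega\times\Omega$ block of a product of unitriangular matrices is the product of their blocks. The bar-invariance in (B3) therefore gives $\sU=\sR\overline\sU$ and $\sL=\sR\overline\sL$. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{The main theorem}

Let $f\in\Z_+^{\m+\infty}$, so that $f(j)=\la_j+1-j$ for $j>0$, with $\la$ a partition. Define $f^\natural\in\Z_+^{\m|\infty}$ by $f^\natural(i)=f(i)$ for $i<0$ and $f^\natural(j)=j-\la'_j$ for $j>0$, where $\la'$ is the conjugate partition. This is a bijection.

For finite $n$, let $f\in\Z_+^{\m|n}$ take all its values in a finite interval $J$. Define $f^J\in\Z_+^{\m+(|J|-n)}$ by keeping the first $s$ blocks and listing $J\setminus\{f(1),\dots,f(n)\}$ in decreasing order on the last block.

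\begin{theorem}\label{th:main}
\begin{enumerate}
\item The assignment $\mathcal K_f\mapsto K_{f^\natural}$ extends to an isomorphism of topological $\mathcal U$-modules $\natural:\widehat\E^{\m+\infty}\to\widehat\E^{\m|\infty}$.
\item We have $\natural(\overline u)=\overline{\natural(u)}$ for all $u\in\widehat\E^{\m+\infty}$.
\item We have $\natural(\mathcal U_f)=U_{f^\natural}$ and $\natural(\mathcal L_f)=L_{f^\natural}$. That is,
\[
\mathfrak u_{g,f}=u_{g^\natural,f^\natural},\qquad
\mathfrak l_{g,f}=\ell_{g^\natural,f^\natural}
\qquad(f,g\in\Z_+^{\m+\infty}).
\]
\item If $n$ is finite and $f,g\in\Z_+^{\m|n}$ take their values in $J$, then
\[
u_{g,f}=\mathfrak u_{g^J,f^J},\qquad \ell_{g,f}=\mathfrak l_{g^J,f^J}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The integers $\la_j+1-j$ and $j-\la'_j$ label the vertical and the horizontal steps along the boundary of the Young diagram of $\la$. So they form complementary subsets of $\Z$ \cite[I.(1.7)]{Mac}, which means that $A_{f^\natural}=A_f$. The action of $\mathcal U$ and the depth are read off from the array in the same way in both spaces. This proves (1).

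Any two arrays of a Fock space agree outside some finite interval. Proposition~\ref{prop:local} therefore gives (3), and it gives (2) on monomials. Then (2) follows by anti-linearity and continuity.

In (4), the arrays of $f$ and $g$ agree outside $J$, and so do those of $f^J$ and $g^J$. The two pairs have the same restrictions to $J$, so Proposition~\ref{prop:local} applies again.
\end{proof}

\section{The parabolic Kazhdan-Lusztig polynomials}\label{sec:KL}

It is classical that $\mathfrak u_{g,f}$ and $\mathfrak l_{g,f}$ are parabolic KL polynomials \cite{FKK,Br2}. For completeness we give that argument in the language of arrays.

\subsection{The Hecke algebra}

We recall some standard facts \cite{KL,Deo,So}. Let $\mathcal H$ be the Hecke algebra of $S_N$ over $\mathbb Q(q)$, with $(H_i-q^{-1})(H_i+q)=0$. Write $|x|$ for the length of $x$. The bar involution of $\mathcal H$ is unitriangular over $\Zq$ on the basis $\{H_x\}$, for the Bruhat ordering. The two KL bases
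\[
b_x=\sum_{y\le x}h_{y,x}(q)H_y,\qquad b'_x=\sum_{y\le x}h_{y,x}(-q^{-1})H_y
\]
are bar-invariant, with $h_{y,x}=h_{y^{-1},x^{-1}}\in\delta_{y,x}+q\Z[q]$. If $s_ix<x$ and $s_iy<y$, then $h_{s_iy,x}=qh_{y,x}$, and similarly on the right. Let $Z$ be a Young subgroup, and let $x,y$ be shortest in $Zx,Zy$. The parabolic KL polynomial of sign type is
\[
\sn^Z_{y,x}=\sum_{z\in Z}(-q)^{|z|}h_{zy,x}\ \in\ \delta_{y,x}+q\Z[q].
\]

\subsection{The formulas}

Fix $\Xi=\Xi(J,\bk)$. Put $N=\sum k_i$ and $Z=S_{k_1}\times\dots\times S_{k_t}$. A word $\ba\in J^N$, cut into blocks of sizes $k_i$, has an array as in the classical case above. The group $S_N$ acts on words on the right.

Fix a weakly increasing word $\bc$, with stabilizer $Y$. Consider the $A\in\Xi$ whose column sums are the multiplicities of the letters of $\bc$. The $x$ for which $\bc x$ has array $A$ form a double coset $Yd_AZ$, where $d_A$ is its shortest element. Since $A$ is a $01$-array, $Y\cap d_AZd_A^{-1}$ is trivial. So every element of the double coset is uniquely $yd_Az$ with $y\in Y$ and $z\in Z$, and has length $|y|+|d_A|+|z|$. Put $x_A=w_Yd_A$ and $y_A=d_Aw_Z$, where $w_Y,w_Z$ are the longest elements of $Y,Z$.

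\begin{proposition}\label{prop:KL}
The matrices $\sR,\sU,\sL$ exist for every $\Xi$. They are unitriangular, and $\sR\overline\sR=1$. For $A,B$ with the column sums prescribed by $\bc$,
\[
\sU_{BA}=\sn^Z_{x_B^{-1},x_A^{-1}}(q),\qquad
\sL_{BA}=\sn^Y_{y_B,y_A}(-q^{-1}).
\]
Both entries vanish if $A$ and $B$ have different column sums.
\end{proposition}

\begin{proof}
Let $T$ have the basis $M_\ba=v_{a_1}\otimes\dots\otimes v_{a_N}$, $\ba\in J^N$. By \cite{Jim}, there is a right action of $\mathcal H$ on $T$ commuting with the $E_a,F_a$, in which $M_\ba H_i=M_{\ba s_i}$ if $a_i<a_{i+1}$, and $M_\ba H_i=q^{-1}M_\ba$ if $a_i=a_{i+1}$. The space $T$ is the direct sum of the modules $M_\bc\mathcal H$, each induced from the character $H_i\mapsto q^{-1}$ of a parabolic subalgebra. So $\overline{M_\bc H}=M_\bc\overline H$ defines an anti-linear involution of $T$.

To see that it commutes with $E_a$, it suffices to show that it fixes $E_aM_\bc$. Let $a+1$ occupy the positions $p,\dots,p+e-1$ of $\bc$, where we may assume $e\ge1$. Changing the first of these letters to $a$ gives a weakly increasing word $\bc'$. If $\sigma$ is the longest permutation of these positions, then $b_\sigma=\sum_{z\le\sigma}q^{|\sigma|-|z|}H_z$, and
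\[
E_aM_\bc=\sum_{j=0}^{e-1}q^{e-1-j}M_{\bc'}H_p\cdots H_{p+j-1}
=\frac{M_{\bc'}b_\sigma}{[e-1]!},
\]
with $[e-1]!$ the balanced quantum factorial. This is bar-invariant. For $F_a$, use the positions of the letter $a$ and change the last one to $a+1$.

The involution descends to $P=T/\sum_{s_i\in Z}T(H_i+q)$, which is the tensor product of the $q$-wedge spaces. Take the products $K_A$ of increasing wedges as its basis. The generators act on them by \eqref{eq:action}. Let $\phi(H)$ be the image of $M_\bc H$ in $P$. Then $\phi$ commutes with the bar maps,
\[
\phi(H_{yd_Az})=q^{-|y|}(-q)^{|z|}K_A,
\]
and $\phi(H_x)=0$ if the array of $\bc x$ is not a $01$-array.

A downward Bruhat move on $x$ adds a rectangle or zero to the array of $\bc x$. As $d_A$ is shortest in its double coset, $\overline{K_A}=\phi(\overline{H_{d_A}})$ defines a bar matrix $\sR$, and $\sR\overline\sR=1$. Put $\pi_Y(q)=\sum_{y\in Y}q^{|w_Y|-2|y|}$, and define $\pi_Z$ likewise. Both are nonzero and bar-invariant. Summing over each double coset gives
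\begin{align*}
\phi(b_{x_A})&=\pi_Y(q)\sum_B\sn^Z_{x_B^{-1},x_A^{-1}}(q)\,K_B,\\
\phi(b'_{y_A})&=\pi_Z(-q^{-1})\sum_B\sn^Y_{y_B,y_A}(-q^{-1})\,K_B.
\end{align*}
The two sums over $B$ are thus bar-invariant, and they involve only $B\unlhd A$. They are the required columns of $\sU$ and $\sL$.
\end{proof}

Propositions~\ref{prop:local} and \ref{prop:KL} express each nonzero BKL polynomial as a single, explicitly given parabolic KL polynomial.

\begin{remark}
They also construct the objects in (B1)--(B3), with $\lhd$ in place of $\prec$, which is all that Section~\ref{sec:main} uses. Define all coefficients by the rule of Proposition~\ref{prop:local}. The proof of that proposition, applied inside a larger $\Xi$, shows that the choice of $J$ is immaterial. Each entry of the identities $X\sR=\sR\overline X$, $\sR\overline\sR=1$, $\sU=\sR\overline\sU$ and $\sL=\sR\overline\sL$ is computed in one window, so the identities hold.

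It remains to check convergence and continuity. Let $B\lhd A$. The two arrays have equal column sums, which leaves finitely many $B$ in the classical case with $n$ finite. In the other cases, suppose that $B$ has depth $\le d$. Then so has $A$, because a rectangle can move a unit of the last row only to the right. Moreover, $B$ lies in the $J$-window of $A$ whenever $J$ contains $-d$ and the support of the first $s$ rows of $A$. Indeed, to the left of $J$ the column sums force $B=A$, while the rightmost nonzero column of $B-A$ has a negative entry above the last row and so lies in $J$. The first fact gives continuity and the second gives convergence.
\end{remark}

\section{Some consequences}\label{sec:conseq}

\subsection{The positivity theorem}

As in \cite{CW}, positivity is deduced from its classical counterpart. We quote two results, neither of which concerns superalgebras.
\begin{itemize}
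\item[(P1)] The polynomials $\sn^Z_{y,x}$ lie in $\N[q]$. See \cite{KT} or \cite[Theorem~1.1]{LW}.
\item[(P2)] On a tensor product of finite-dimensional irreducible $U_q\mathfrak{sl}_k$-modules, the divided powers of the Chevalley generators have matrices over $\N[q,q^{-1}]$ in Lusztig's canonical basis. See \cite{Web} and \cite[Theorem~2.12(2)]{BW}.
\end{itemize}
For the module $P$ above, the basis in (P2) is given by $\sU$. Indeed, the conventions of \cite[27.3]{Lu} become ours on setting $v=q^{-1}$ and interchanging $E$ and $F$. The involution defined there applies $E$'s to earlier factors and $F$'s of the opposite weight to later ones. It is therefore given by a bar matrix, and Lemma~\ref{lem:rigid} applies.

\begin{theorem}[{\cite[Theorem~4.8]{CW}}]
Let $f,g\in\Z_+^{\m|n}$.
\begin{enumerate}
\item The polynomials $u_{g,f}(q)$ and $\ell_{g,f}(-q^{-1})$ lie in $\N[q]$.
\item Let $X$ be a divided power $E_a^{(r)}$ or $F_a^{(r)}$. The coefficients of $U_g$ in $XU_f$ and of $L_g$ in $XL_f$ lie in $\N[q,q^{-1}]$.
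\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from (P1) and Propositions~\ref{prop:local} and \ref{prop:KL}.

For (2), choose a finite interval $J$ containing $a,a+1$, outside which $A=A_f$ and $B=A_g$ agree. If $u$ denotes the full matrix of the canonical basis, the first coefficient is $\sum_{C,C'}(u^{-1})_{BC}X_{CC'}u_{C'A}$. In a nonzero term, $B-C$ and $C'-A$ are sums of rectangles whose total vanishes outside $J$. By Lemma~\ref{lem:rect}(2), $C$ and $C'$ lie in the $J$-window of $A$. So the coefficient is an entry of the finite matrix $\sU^{-1}X\sU$, and (P2) applies.

In the same way, the second coefficient is an entry of $\sL^{-1}X\sL$. Let $C^\circ$ be $C$ with its rows in the opposite order. For a matrix $G$ put $G^*_{C^\circ C'^\circ}=\overline{G_{C'C}}$. The operation $*$ reverses products, preserves unitriangularity, and interchanges $E_a$ and $F_a$ by \eqref{eq:action}. Hence $\overline\sR{}^*$ is the bar matrix for the reversed sequence $\bk$. From $\sL=\sR\overline\sL$ we get
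\[
(\sL^{-1})^*=\overline\sR{}^*\,\overline{(\sL^{-1})^*}.
\]
By Lemma~\ref{lem:rigid}(2), $(\sL^{-1})^*$ is the canonical basis matrix $\sU'$ for the reversed sequence. Thus $(\sL^{-1}X\sL)^*=(\sU')^{-1}X^*\sU'$, and (P2) applies again.
\end{proof}

\subsection{The truncation identities}

The comparison for finite $n$ in \cite{CW} uses an interval that need only contain the values on the last block. The rigidity argument gives this refinement too.

\begin{proposition}\label{prop:trunc}
Let $A,B$ be arrays of a Fock space whose last rows agree outside a finite interval $J_0$. Let $A',B'$ be arrays of another Fock space, obtained by altering both last rows outside $J_0$ in the same way. Then $u_{B,A}=u_{B',A'}$ and $\ell_{B,A}=\ell_{B',A'}$.
\end{proposition}

\begin{proof}
Choose a finite interval $J\supseteq J_0$ containing the supports of the first $s$ rows of $A$ and $B$. Let $\Omega$ consist of the arrays in the $J$-window of $A$ whose last row agrees with that of $A$ outside $J_0$. Identify it with the corresponding set for $A'$. Rectangles move units of the last row only to the right, so an array lying between two elements of $\Omega$ belongs to $\Omega$. By Lemma~\ref{lem:rigid}(2), it suffices to show that the difference $G$ of the $\Omega\times\Omega$ blocks of the two bar maps is zero.

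Put $p(C)=\sum_{a\in J}aC_{s+1,a}$. On the $J$-window, each term of $\sR$ or of $F_a$ either keeps the last row or strictly increases $p$. So a diagonal block of $\sR$ with fixed last row satisfies \eqref{eq:bar} for the matrices $F_a$ of $\Xi(J,\m)$. These equations alone suffice in Lemma~\ref{lem:rigid}(1). Indeed, the operator $D$ in its proof preserves column sums and so has weight zero, and in a finite-dimensional module a vector of weight zero killed by the lowering operators is invariant. Hence this block does not depend on the last row, and $G_{C'C}\ne0$ implies $p(C')>p(C)$.

Now $XG=G\overline X$ for $X=E_a,F_a$ with $a,a+1\in J_0$. If $G\neq0$, rescale it and set $q=1$. The result commutes with $SL(\C^{J_0})$, so its support is stable under reversal of the columns $J_0$. This reversal changes the sign of $p(C')-p(C)$, a contradiction.
\end{proof}

\begin{remark}
Appending the values $f(j)=j$ in the super case, or $f(j)=1-j$ in the classical case, is an alteration of this kind. So Proposition~\ref{prop:trunc} contains \cite[Corollary~2.6(4), Proposition~4.4(3)]{CW}. With $J_0=\{1-N,\dots,n\}$ it gives directly the equality of polynomials for $\gl(m|n)$ and $\gl(m+N)$ stated in the proof of \cite[Theorem~4.8]{CW}.
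\end{remark}

\end{document}
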